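\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Best constants in the characterization theorems]{Best constants in the
characterization theorems for operator algebras and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher's oplication theorem represents a completely contractive action of
one operator space on another by left multipliers, provided that the action
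has an identity of norm $1$. We allow an identity of any norm $K$, or none at
all ($K=\infty$). For each $L>1$ the action is then given by a map of cb-norm
at most $L$ into the multipliers, after a renorming of distortion
$\sqrt{(L^2-K^{-2})/(L^2-1)}$. This number is best possible for all $K$ and $L$.
Associative algebras behave better. A unital algebra with
$\|1\|\,\|m\|_{cb}\le 1+\eps$, where $m$ is the product, has a unital
representation of distortion $1+(1+o(1))\,\eps\log_2(1/\eps)$. This stable form
of the Blecher--Ruan--Sinclair theorem is sharp, including the leading constant,
already in dimension five. We also show that the constant $2$ in the completely
isomorphic characterization of operator algebras cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction.}

A recurring theme in operator space theory is that an inequality between
matrix norms can force an abstract product to be a product of Hilbert space
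operators. The best known instances are the Christensen--Effros--Sinclair
theorem on operator modules \cite{CES} and the Blecher--Ruan--Sinclair (`BRS')
theorem on operator algebras \cite{BRS}. Blecher derived both from one
statement, his {\em oplication theorem} \cite[Theorem 5.2]{Bsh}. Suppose that
$\circ:Y\times X\to X$ is a completely contractive bilinear map, and that some
$e\in Y$ with $\|e\|\le1$ acts as the identity on $X$. The theorem says that
$y\mapsto y\circ(\cdot)$ is then a complete contraction from $Y$ into the left
multiplier algebra $\M_l(X)$. Our purpose is to find what remains of this when
the condition on $e$ is weakened or dropped, with the best constants.

Earlier work in this direction is of two kinds. On the isometric side, Blecher,
Effros and Zarikian \cite[Theorem 4.6]{BEZ} showed that $T$ is a contractive
left multiplier exactly when the map
$$\tau_T:C_2(X)\to C_2(X),\qquad
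\begin{bmatrix}x\\ x'\end{bmatrix}\mapsto\begin{bmatrix}Tx\\ x'\end{bmatrix},$$
is completely contractive. Kaneda and Paulsen \cite{KP,Ka} described all operator
algebra products on an operator space, without assuming an identity. On the
isomorphic side, Blecher \cite{Bcb} proved that an algebra with completely
bounded product is completely isomorphic to an operator algebra. In the usual
quantitative form, a completely contractive product yields a homomorphism with
$$\|x\|\le\|\pi(x)\|\le2\|x\|$$
for all matrices $x$. See \cite[\S5.2]{BLM}, where modules are also treated, and
\cite[Chapter 6]{Pis}. This estimate does not improve as one approaches the
hypotheses of BRS, and we know of no earlier estimate which does. (Ricard and
Roydor \cite{RR} study a different stability question, in which both spaces
are already operator algebras.)

Part A concerns arbitrary actions. Our main result there, Theorem \ref{main},
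allows $\|e\|\le K$ for any $K\in[1,\infty]$. For each $L>1$ it represents $Y$
by multipliers with cb-norm at most $L$, at the cost of changing the matrix
norms of $X$ by a factor of at most
\begin{equation}\label{D}
D(K,L)=\Big(\frac{L^2-K^{-2}}{L^2-1}\Big)^{1/2}.
\end{equation}
Since $D(1,L)=1$, this contains the oplication theorem. The formula is optimal for
every $K$ and $L$. It also gives the sharp stable form of the criterion of
\cite{BEZ}. For $K=1+\eps$ the total loss is of order $\sqrt\eps$.

Part B concerns associative algebras. In \S3 we show that the constant $2$ above
is best possible. In \S4 and \S5 we turn to a unital algebra $A$ which is an
operator space, with product $m$. Put
$$\Delta(A)=\inf\|\pi\|_{cb}\|\pi^{-1}\|_{cb},\qquad
\Delta(K)=\sup\{\Delta(A):\|1\|\,\|m\|_{cb}\le K\},$$
the infimum being over injective {\em unital} homomorphisms $\pi:A\to B(H)$.
(Without the word `unital' the infimum is always $1$ when $m$ is completely
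bounded; see \cite{Bcb} and \cite[\S2]{KP}.) BRS gives $\Delta(1)=1$. Part A
gives $\Delta(K)\le K+\sqrt{K^2-1}$, and one might expect this to be sharp too.
It is not, at either end of the range. We prove that
\begin{gather*}
\Delta(1+\eps)=1+\eps\log_2(1/\eps)+O\big(\eps\log\log(1/\eps)\big)
\qquad(\eps\to0),\\
\Delta(K)=K+2-O(1/K)\qquad(K\to\infty).
\end{gather*}
Thus BRS is stable, but not Lipschitz stable. The logarithm comes from
associativity, which allows a long product to be bracketed along a binary tree
instead of from one end. We do not obtain the exact value of $\Delta(K)$ for
$1<K<\infty$.

Several of our tools are borrowed. The iterated factorization in Lemma
\ref{chain} is that of Le Merdy's proof of BRS \cite{LeM}, which is used for
oplications in \cite{Bsh,BP}. Assembling the factors into a shift is a device
from \cite{Bcb}, traced to Varopoulos in \cite[Remark 1.9]{Psim}, and geometric
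weights go back to Rota \cite{Ro}. The upper estimate in \S3 is essentially
Blecher's theorem. What we believe to be new is the exact dependence on $K$ in
\eqref{D}, the unital estimates of \S4, and all of the lower bounds.

\medskip

We end the introduction with notation and three quoted facts. Scalars are complex.
Linear and bilinear maps are applied to matrices in the usual way, without change
of symbol, and $\|\circ\|_{cb}$ is the least $C$ such that
$\|y\circ x\|\le C\|y\|\|x\|$ for all matrices $y,x$ of compatible sizes.
A {\em $D$-renorming} of $X$ is an operator space structure $X'$ on $X$ with
$\|x\|\le\|x\|'\le D\|x\|$ for all matrices $x$. We regard elements of $\M_l(X)$
as maps on $X$, but always with the multiplier matrix norms.

\begin{itemize}
\item[(F1)] A completely contractive bilinear map $Y\times X\to B(H,G)$ has the
form $(y,x)\mapsto\phi(y)\psi(x)$, for a Hilbert space $G'$ and complete
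contractions $\psi:X\to B(H,G')$ and $\phi:Y\to B(G',G)$ \cite{CS,PS}.
\item[(F2)] $\M_l(X)$ is a unital operator algebra, and its action on $X$ is
completely contractive \cite[Proposition 4.2]{Bsh}.
\item[(F3)] Suppose that $\sigma:X\to B(H,G)$ is a complete isometry, that
$\Phi:Y\to B(G)$ is completely bounded, and that $\Phi(y)\sigma(x)=\sigma(y\circ x)$.
Then $y\mapsto y\circ(\cdot)$ maps $Y$ into $\M_l(X)$ with cb-norm at most
$\|\Phi\|_{cb}$ \cite[Theorems 1.7 and 1.9]{BP}.
\end{itemize}

A {\em dyadic interval} is one of the form $[k2^h,(k+1)2^h]$, with integers
$k,h\ge0$. We write $\nu(i)$ for the number of $1$'s in the binary expansion of $i$.

\vspace{5mm}
\begin{center}{\large\sc Part A.}\end{center}

\section{Oplications with a large identity.}

\begin{definition}
Let $1\le K<\infty$. A {\em $K$-oplication} of $Y$ on $X$ is a completely
contractive bilinear map $\circ:Y\times X\to X$ for which there is a net
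$(e_\iota)$ in $Y$ with $\|e_\iota\|\le K$ and $e_\iota\circ x\to x$ for all $x\in X$.
An {\em $\infty$-oplication} is any completely contractive bilinear map
$Y\times X\to X$; in this case we read $K^{-1}$ as $0$.
\end{definition}

The following construction will be used throughout.

\begin{lemma}\label{chain}
Let $\circ:Y\times X\to X$ be completely contractive, let $\sigma_0:X\to B(H)$ be a
complete isometry, and put $H_0=H$.
\begin{itemize}
\item[(1)] There are Hilbert spaces $H_j$ and complete contractions
$\sigma_j:X\to B(H,H_j)$ and $\phi_j:Y\to B(H_{j+1},H_j)$ with
$$\sigma_j(y\circ x)=\phi_j(y)\sigma_{j+1}(x)\qquad(j\ge0).$$
\item[(2)] For $0<r<1$ and $\He=\bigoplus_{j\ge0}H_j$, define
$\sigma:X\to B(H,\He)$ and $\Phi:Y\to B(\He)$ by
$$\sigma(x)\xi=(r^j\sigma_j(x)\xi)_j,\qquad
\Phi(y)(\zeta_j)_j=(r^{-1}\phi_j(y)\zeta_{j+1})_j .$$
Then $\Phi(y)\sigma(x)=\sigma(y\circ x)$ and $\Phi(y)H_0=0$. Also
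$\|\Phi\|_{cb}\le r^{-1}$ and $\|\sigma\|_{cb}\le(1-r^2)^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), apply (F1) to $(y,x)\mapsto\sigma_j(y\circ x)$, for $j=0,1,\dots$ in turn.
The identities in (2) follow by inspection. The norm estimates hold since $r\Phi$ is a
shifted direct sum of complete contractions, and $\sigma$ is a column of maps of
cb-norms at most $r^j$.
\end{proof}

\begin{theorem}\label{main}
Let $1\le K\le\infty$ and $L>1$, and let $\circ$ be a $K$-oplication of $Y$ on $X$.
Then $X$ has a $D(K,L)$-renorming $X'$ for which $\theta(y)x=y\circ x$ defines a map
$$\theta:Y\to\M_l(X')\qquad\text{with}\qquad\|\theta\|_{cb}\le L.$$
If $Y$ is an algebra, then $\theta$ is a homomorphism exactly when $\circ$ is a
module action.

For each $K$ there is a $K$-oplication, with $\dim Y=2$, for which $D(K,L)$ cannot be
replaced by a smaller number for any $L>1$. If $K>1$, then in this example no
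renorming gives $\|\theta\|_{cb}\le1$.
\end{theorem}

\begin{proof}
Use Lemma \ref{chain} with $r=1/L$. Let $x\in M_n(X)$ and $\xi\in H^n$. If $K<\infty$ then
$$\sigma_j(x)\xi=\lim_\iota\,(I_n\otimes\phi_j(e_\iota))\,\sigma_{j+1}(x)\xi ,$$
and so $\|\sigma_j(x)\xi\|\le K\|\sigma_{j+1}(x)\xi\|$. It follows that
$$\|\sigma(x)\xi\|^2=\sum_jr^{2j}\|\sigma_j(x)\xi\|^2
\ge\frac{\|\sigma_0(x)\xi\|^2}{1-r^2K^{-2}} .$$
For $K=\infty$ this inequality is trivial. Define
$\|x\|'=(1-r^2K^{-2})^{1/2}\|\sigma(x)\|$. Then
$$\|x\|\le\|x\|'\le\Big(\frac{1-r^2K^{-2}}{1-r^2}\Big)^{1/2}\|x\|=D(K,L)\|x\| .$$
A scalar multiple of $\sigma$ is a complete isometry on $X'$, so (F3) gives
$\|\theta\|_{cb}\le L$. The assertion about homomorphisms is immediate, since the
product of $\M_l(X')$ is composition. Example \ref{shift} below proves the rest.
\end{proof}

If $K=1$ then $X'=X$ for every $L>1$, and so $\|\theta\|_{cb}\le1$. This is the
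oplication theorem, together with its version for approximate identities
\cite[Theorem 5.7]{Bsh}.

\begin{example}\label{shift}
Put $\kappa=K^{-1}$. For a finitely supported scalar sequence $x=(x_0,x_1,\dots)$ let
$$\sigma_j(x)=(x_j,\kappa x_{j-1},\dots,\kappa^jx_0)^t\in C_{j+1}.$$
Let $X$ be the completion of these sequences in the matrix norms $\sup_j\|\sigma_j(x)\|$.
Write $(f_k)$ for the standard basis, so that $\|f_0\|=1$, and $S$ for the backward shift.
Let $Y=MAX(\ell^1_2)$, with basis $u,v$, and set
$$u\circ x=Sx,\qquad v\circ x=\kappa x .$$
We get $\sigma_j(u\circ x)$ from $\sigma_{j+1}(x)$ by deleting the last coordinate,
and $\sigma_j(v\circ x)$ by deleting the first. The map $\phi_j$ taking $u$ and $v$ to
these two coisometries is completely contractive on $Y$, and
$\sigma_j(y\circ x)=\phi_j(y)\sigma_{j+1}(x)$. Hence $\circ$ is a $K$-oplication, with
identity $Kv$ if $K<\infty$.

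Suppose that $X'$ is a $D$-renorming in which $S$ is a left multiplier of norm at most
$L$, where $L>0$. Let $\beta_0=1$, and $\beta_k=(1-\kappa^2)^{1/2}$ for $k\ge1$. The column
$z=(\beta_kf_k)_{k=0}^N\in C_{N+1}(X)$ has norm at most $1$, because
$$\|\sigma_j(z)\|^2\le\kappa^{2j}+(1-\kappa^2)\sum_{k=1}^j\kappa^{2(j-k)}=1 .$$
If $\lambda_k\ge0$ and $\sum\lambda_k^2=1$, then the row $R=(\lambda_kL^{-k}S^k)_{k=0}^N$ is a
contraction over the operator algebra $\M_l(X')$. By (F2),
$$\sum_{k=0}^N\lambda_kL^{-k}\beta_k=\|Rz\|\le\|Rz\|'\le\|z\|'\le D .$$
Maximizing over $(\lambda_k)$ and letting $N\to\infty$, we obtain
$$D^2\ge1+(1-\kappa^2)\sum_{k\ge1}L^{-2k}.$$
For $L>1$ the right side is $D(K,L)^2$. For $L\le1<K$ it is infinite.
\end{example}

One may equally well keep $\|e\|\le1$ and relax complete contractivity.

\begin{corollary}\label{total}
Suppose that $\|\circ\|_{cb}\le K<\infty$, where $K\ge1$, and that some $e\in Y$ with $\|e\|\le1$
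acts as the identity. Then there is a $D$-renorming $X'$, for some $D$, such that
$\theta:Y\to\M_l(X')$ satisfies
$$D\,\|\theta\|_{cb}\le K+\sqrt{K^2-1}.$$
This bound is best possible for every $K$.
\end{corollary}

\begin{proof}
We may assume $K>1$. Multiplying the matrix norms of $Y$ by $K$ makes $\circ$ a
$K$-oplication, and divides $\|\theta\|_{cb}$ by $K$. With $s=L^2-1$ and $q=1-K^{-2}$ we have
$$L^2D(K,L)^2=1+q+s+q/s ,$$
whose minimum is $(1+\sqrt q)^2$. Now apply both halves of Theorem \ref{main}.
\end{proof}

The case $K=1$ of the next result is the substantial implication in the criterion of \cite{BEZ}.

\begin{corollary}\label{tau}
Let $T:X\to X$ be linear with $\|\tau_T\|_{cb}\le K$, and let $1\le K<\Lambda<\infty$. Then
$T$ is a left multiplier of norm at most $\Lambda$ on some $D$-renorming of $X$, where
$$D^2=\frac{\Lambda^2-1}{\Lambda^2-K^2}.$$
This value of $D$ is best possible for all $K$ and $\Lambda$.
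\end{corollary}

\begin{proof}
Let $Y=MAX(\ell^1_2)$ act by $u\circ x=K^{-1}Tx$ and $v\circ x=K^{-1}x$. A matrix of norm
less than $1$ over a maximal operator space is a diagonal matrix with entries in the
unit ball, multiplied on both sides by scalar contractions (see \cite[(0.4)]{Psim}).
Each such entry is an absolutely convex combination of $u$ and $v$. So complete
contractivity need only be checked for $y=I_k\otimes\diag(u,v)$. This $y$ acts as an
amplification of $K^{-1}\tau_T$. Thus $\circ$ is a $K$-oplication, and we apply
Theorem \ref{main} with $L=\Lambda/K$.

For sharpness take $T=KS$ in Example \ref{shift}. Then $\tau_T$ is the action of
$K\diag(u,v)$, so $\|\tau_T\|_{cb}\le K$. The lower bound in that example used only the
multiplier norm of $S$.
\end{proof}

\vspace{5mm}
\begin{center}{\large\sc Part B.}\end{center}

\section{Algebras without identity.}

From now on, an algebra is associative and is also an operator space.
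All our lower bounds come from different norms on the algebra $\U\subset M_3$ spanned by
$$a=E_{13},\qquad b=E_{12},\qquad c=E_{23},\qquad d=E_{22},$$
or on its unitization $\U^1=\U+\Co I_3$. For $\alpha,\beta,\delta\ge0$ put
$$Z(\alpha,\beta,\delta)=\begin{bmatrix}\alpha a&\beta b\\ \beta c&\delta d\end{bmatrix}
\in M_2(\U),\qquad Z_0=Z(1,1,1).$$

\begin{lemma}\label{test}
Let $\pi:\U\to B(H)$ be a homomorphism.
\begin{itemize}
\item[(1)] If $L>\delta$ and $\|\pi(Z(\alpha,\beta,\delta))\|\le L$, then
$$\Big(\alpha+\frac{\beta^2}{L-\delta}\Big)\|\pi(a)\|\le L .$$
\item[(2)] If $\pi(a)\ne0$, then $\|\pi(Z_0)\|\ge1+\|\pi(a)\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\mu=\alpha+\beta^2/(L-\delta)$. For $\xi\in H$ let $\eta=\beta(L-\delta)^{-1}\pi(c)\xi$.
Since $bc=a$ and $dc=c$, the operator $\pi(Z(\alpha,\beta,\delta))$ takes $(\xi,\eta)$ to
$(\mu\pi(a)\xi,L\eta)$. Hence
$$\mu^2\|\pi(a)\xi\|^2+L^2\|\eta\|^2\le L^2\|\xi\|^2+L^2\|\eta\|^2 ,$$
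which is (1). For $Z_0$, part (1) says that $\|\pi(a)\|\le L-1$ whenever
$L>\max\{1,\|\pi(Z_0)\|\}$. This gives (2).
\end{proof}

\begin{theorem}\label{non}
Let $A$ be an algebra with completely contractive product, and let $t>0$. Then there is a
homomorphism $\pi$ of $A$ into the operators on a Hilbert space such that
$$t\|x\|\le\|\pi(x)\|\le(1+t)\|x\|$$
for all matrices $x$ over $A$. There is a four-dimensional $A$ for which $1+t$ cannot be
lowered for any $t>0$. In particular ($t=1$), the constant $2$ in the completely
isomorphic characterization of operator algebras is best possible.
\end{theorem}

\begin{proof}
Apply Lemma \ref{chain} to the product of $A$, with $r^2=1/(1+t)$. Let $E$ be the closed span
of $H_0$ and $\sigma(A)H$ in $\He$. Since $\Phi(x)H_0=0$ and $\Phi(x)\sigma(y)=\sigma(xy)$, the
space $E$ is invariant under $\Phi(A)$, and $\Phi(\cdot)|_E$ is multiplicative. Therefore
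$$\pi(x)=\begin{bmatrix}\Phi(x)|_E&t\sigma(x)\\0&0\end{bmatrix}\in B(E\oplus H)$$
is a homomorphism (compare \cite[\S2]{KP}), and
$$\|\pi\|_{cb}^2\le r^{-2}+t^2(1-r^2)^{-1}=(1+t)^2 .$$
Let $V_0,W_0:H\to E\oplus H$ be the isometries onto $H_0\subset E$ and onto the second
summand, respectively. Then
\begin{equation}\label{corner}
V_0^*W_0=0,\quad\pi(x)V_0=0,\quad W_0^*\pi(x)=0,\quad V_0^*\pi(x)W_0=t\sigma_0(x).
\end{equation}
The last relation gives $\|\pi(x)\|\ge t\|x\|$.

For sharpness, identify $\U$ with $\ell^\infty_4$ by means of the basis $a,b,c,d$. Thus a
matrix $x$ over $\U$ has four scalar coefficient matrices $x_{ij}$, where $i\in\{1,2\}$ and
$j\in\{2,3\}$, and $\|x\|=\max\|x_{ij}\|$. Since $(xy)_{ij}=x_{i2}y_{2j}$, the product is
completely contractive. Also $\|a\|=1$, and $\|Z_0\|=1$ because each coefficient of $Z_0$ is
a matrix unit. By Lemma \ref{test}(2), any homomorphism with $\|\pi(a)\|\ge t$ has
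$\|\pi\|_{cb}\ge1+t$.
\end{proof}

\section{Stability of the BRS theorem.}

Multiplying all matrix norms of a unital algebra $A$ by a constant changes neither $\Delta(A)$
nor $\|1\|\,\|m\|_{cb}$. So in estimating $\Delta(K)$ we may, and do, assume that
\begin{equation}\label{norm}
\|m\|_{cb}\le1\qquad\text{and}\qquad\|1\|\le K .
\end{equation}
Theorem \ref{main} then gives a unital homomorphism $\theta:A\to\M_l(A')$. For a matrix
$x$ we have $\|x\|\le\|x\|'\le\|\theta(x)\|\,\|1\|'$, so $\|\theta^{-1}\|_{cb}\le KD(K,L)$.
Optimizing as in Corollary \ref{total} yields $\Delta(K)\le K+\sqrt{K^2-1}$.
The true behaviour is as follows.

\begin{theorem}\label{stable}
\begin{itemize}
\item[(1)] Let $K=e^\eps$ and $\ell=\log_2(1/\eps)$. For all sufficiently small $\eps>0$,
$$1+\eps(\ell-4\log_2\ell-5)\ \le\ \Delta(K)\ \le\ e^{\eps(\ell+5)} .$$
The upper estimate holds for $0<\eps\le1$.
\item[(2)] For all $K\ge1$ we have $\Delta(K)\le K+2$. As $K\to\infty$ we have
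$\Delta(K)\ge K+2-O(1/K)$.
\end{itemize}
Both lower estimates hold for suitable operator space structures on the five-dimensional
algebra $\U^1$.
\end{theorem}

We prove the upper estimates in this section and the lower ones in \S5.

Fix $A$ as in \eqref{norm} and a complete isometry $\sigma_0:A\to B(H)$. The algebraic tensor
product $\V=A\otimes H$ is a unital left $A$-module. Let $J:\V\to G$ and $J':\V\to G'$ be
linear maps into Hilbert spaces. We write $J\prec J'$ if there is a complete contraction
$\phi:A\to B(G',G)$ such that
$$\phi(x)J'w=J(xw)\qquad(x\in A,\ w\in\V).$$
Taking $x=1$ shows that
\begin{equation}\label{step}
J\prec J'\quad\text{implies}\quad\|Jw\|\le K\|J'w\|\ \text{ for all }w\in\V .
\end{equation}
Lemma \ref{chain} extends a chain for this relation at its right end. Associativity lets us
insert terms anywhere in the chain.

\begin{lemma}\label{dense}
If $J\prec J''$, then there is a $J'$ with $J\prec J'\prec J''$.
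\end{lemma}

\begin{proof}
Let $\phi:A\to B(G'',G)$ implement $J\prec J''$. By (F1) we have $\phi(xy)=\psi(x)\chi(y)$, for
complete contractions $\chi:A\to B(G'',G')$ and $\psi:A\to B(G',G)$. Compressing to an
orthogonal complement in $G'$, we may assume that $\bigcap_x\ker\psi(x)=0$.
Put $J'=\chi(1)J''$. Then
$$\psi(x)J'w=\phi(x)J''w=J(xw),$$
so $J\prec J'$. Moreover
$$\psi(x)\chi(y)J''w=J((xy)w)=J(x(yw))=\psi(x)J'(yw)$$
for every $x\in A$. Hence $\chi(y)J''w=J'(yw)$, and $J'\prec J''$.
\end{proof}

\begin{proposition}\label{tree}
For each integer $n\ge0$ there is a unital representation $\pi$ of $A$ with
$$\|\pi\|_{cb}\le2^{1/2^{n+1}}\qquad\text{and}\qquad\|\pi^{-1}\|_{cb}\le K^{n+3}.$$
\end{proposition}

\begin{proof}
Put $N=2^n$. Take $\sigma_j$ from Lemma \ref{chain}(1), applied to the product of $A$, and
define $J_{jN}(x\otimes\xi)=\sigma_j(x)\xi$. Then $J_{jN}\prec J_{(j+1)N}$. Bisect each
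interval $[jN,(j+1)N]$ repeatedly, using Lemma \ref{dense}. This produces maps
$J_k:\V\to G_k$ for all $k\ge0$, such that $J_k\prec J_l$ whenever $[k,l]$ is a dyadic interval
of length at most $N$.

Let $k=jN+i$ with $0\le i<N$. The interval $[0,i]$ splits into $\nu(i)$ dyadic intervals. By
reflection, $[i+1,N]$ splits into $\nu(N-1-i)=n-\nu(i)$ of them. So \eqref{step} gives
$$\|J_0w\|\le K^{j+\nu(i)}\|J_kw\|,\qquad
\|J_kw\|\le K^{n+1-\nu(i)}\|J_{(j+1)N}w\| .$$
In particular $\sup_k\|J_kw\|<\infty$ for each $w$, and
$\|J_k(1\otimes\xi)\|\le K^{n+2-\nu(i)}\|\xi\|$.

Choose $r>0$ with $r^{2N}=1/2$, and put
$$Jw=(r^kJ_kw)_k\in\bigoplus_kG_k,\qquad B=\sum_{i=0}^{N-1}r^{2i}K^{-2\nu(i)} .$$
Summing over $i$ and then over $j$, we obtain
\begin{equation}\label{two}
\|Jw\|^2\ge\frac{B}{1-\frac12K^{-2}}\,\|J_0w\|^2,\qquad
\|J(1\otimes\xi)\|^2\le2BK^{2n+4}\|\xi\|^2 .
\end{equation}
Let $\psi_k$ implement $J_k\prec J_{k+1}$. The weighted shift
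$(\zeta_k)_k\mapsto(r^{-1}\psi_k(x)\zeta_{k+1})_k$ takes $Jw$ to $J(xw)$. Its restriction $\pi(x)$ to
the closure $G$ of $J\V$ therefore defines a unital homomorphism, with
$\|\pi\|_{cb}\le r^{-1}=2^{1/2^{n+1}}$.

By \eqref{two}, the formulae $W\xi=J(1\otimes\xi)$ and $Q(Jw)=J_0w$ define bounded operators
$W:H\to G$ and $Q:G\to H$, and
$$\|Q\|^2\|W\|^2\le(2-K^{-2})K^{2n+4}\le K^{2n+6}.$$
Since $Q\pi(x)W=\sigma_0(x)$, we conclude that $\|\pi^{-1}\|_{cb}\le K^{n+3}$.
\end{proof}

With $K=e^\eps$ and $n=\lceil\ell\rceil$, the proposition gives
$$\log\Delta(K)\le\tfrac12\eps\log2+\eps(\ell+4)\le\eps(\ell+5).$$
This is the upper estimate in Theorem \ref{stable}(1). The one in (2) is contained in the
next result.

\begin{proposition}\label{bohr}
There is a unital representation $\pi$ of $A$ with $\|\pi\|_{cb}\le1+2/K$ and
$\|\pi^{-1}\|_{cb}\le K$.
\end{proposition}

\begin{proof}
Let $\pi_0,V_0,W_0$ be as in the proof of Theorem \ref{non}, with $t=2/K$. The operator
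$T=\sigma_0(1)/K$ is a contraction. Since $V_0$ and $W_0$ have orthogonal ranges, so are
$$V=\frac{V_0+W_0T^*}{\sqrt2},\qquad W=\frac{W_0+V_0T}{\sqrt2}.$$
By \eqref{corner},
\begin{equation}\label{VW}
V^*\pi_0(x)W=\sigma_0(x)/K,\qquad V^*W=T=V^*\pi_0(1)W .
\end{equation}
We now pass to a semi-invariant subspace, in the manner of Sarason \cite{Sa}. Let $E_1$ be the
closed span of $WH$ and $\pi_0(A)WH$, and let
$$E_2=\{\zeta\in E_1:V^*\zeta=0\text{ and }V^*\pi_0(A)\zeta=0\}.$$
Both spaces are invariant, so $\pi_0$ induces a homomorphism $\pi$ on $E_1/E_2$, with
$\|\pi\|_{cb}\le1+2/K$. The operator $I-\pi_0(1)$ annihilates $\pi_0(A)WH$. By \eqref{VW} it
maps $WH$ into $E_2$. Hence $\pi$ is unital. Finally $W$ and $V^*$ induce contractions into
and out of $E_1/E_2$, which compress $\pi(x)$ to $\sigma_0(x)/K$. Thus $\|\pi^{-1}\|_{cb}\le K$.
\end{proof}

At $K=1$ this argument gives the constant $3$, the reciprocal of Bohr's radius. For earlier
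connections between Bohr's inequality and operator algebras see \cite{Di,PPS}.

\section{Two five-dimensional examples.}

In both examples $\pi$ is an injective unital representation of $\U^1$, and we write
$L=\|\pi\|_{cb}$ and $M=\|\pi^{-1}\|_{cb}$. Scalar matrices multiplying elements of $\U^1\subset M_3$
act entrywise on matrices over $\U^1$.

\begin{example}[The lower estimate near $K=1$]
Let $K=e^\eps$ and $\ell=\log_2(1/\eps)$. Put
$$n=\lfloor\ell-4\log_2\ell\rfloor-1,\qquad N=2^n,\qquad
\omega=\frac1{nN},\qquad\gamma=\frac{\omega}{2(n+1)} .$$
We take $\eps$ so small that $n\ge3$ and $\eps\ell^2\le2$. Note that $n+1\le\ell$.

Call a pair $(i,j)$ of integers in $[0,N]$ an {\em edge} if either $[i,j]$ is a dyadic
interval, or $i=j$ is odd. For every edge $(i,j)$ there is a $k$ such that $(i,k)$ and $(k,j)$
are edges. Indeed we may take the midpoint if $j-i\ge2$, and an odd endpoint otherwise. Set
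$$P_i=\diag\big(K^{-\nu(i)},\ e^{\omega(i-N/2)},\ K^{\nu(N-i)}\big),$$
and give $\U^1$ the matrix norms
$$\|x\|=\max\{\|P_ixP_j^{-1}\|:(i,j)\text{ an edge}\}.$$
The product is completely contractive, since $P_ixyP_j^{-1}=(P_ixP_k^{-1})(P_kyP_j^{-1})$.
Adding a power of $2$ to an integer raises $\nu$ by at most $1$. So for each edge we have
$\nu(j)\le\nu(i)+1$ and $\nu(N-i)\le\nu(N-j)+1$, whence $\|1\|\le K$. Clearly $\|d\|\le1$, and the
edge $(0,N)$ shows that $\|a\|\ge1$.

We claim that $Z=Z(\alpha,\beta,\delta)$ has norm at most $1$, where
$$\alpha=K^{-1},\qquad\delta=1-\gamma,\qquad\beta^2=e^{-1/n}\gamma\,(1-K^{-n-1}).$$
After zero rows and columns are deleted, $P_iZP_j^{-1}$ becomes
$$\begin{bmatrix}
\alpha K^{-\nu(i)-\nu(N-j)}&\beta K^{-\nu(i)}e^{-\omega(j-N/2)}\\[2pt]
\beta K^{-\nu(N-j)}e^{\omega(i-N/2)}&\delta e^{-\omega(j-i)}
\end{bmatrix}.$$
The off-diagonal entries are at most $\beta'=\beta e^{1/(2n)}$. Denote the diagonal entries
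by $p,q\in[0,1]$. The norm of a nonnegative matrix is monotone in its entries, and equals the
largest eigenvalue if the matrix is symmetric. It therefore suffices to check that
$$(1-p)(1-q)\ge\beta'^2=\gamma\,(1-K^{-n-1}).$$
If $i=j$ is odd, then $\nu(i)+\nu(N-i)=n+1$. So $p\le K^{-n-1}$ and $q=1-\gamma$, as required.
If $i<j$, then $p\le K^{-1}$ and $1-q\ge1-e^{-\omega}\ge\omega/2$, so that
$$(1-p)(1-q)\ge(n+1)(1-K^{-1})\,\gamma\ge\gamma\,(1-K^{-n-1}).$$
This proves the claim.

Now $L\ge1$, because $\pi(d)$ is a nonzero idempotent and $\|d\|\le1$. Also $M\ge\|1\|\ge1$.
Thus if $L>1+\eps\ell$, then $LM>1+\eps\ell$ and we are done. Suppose that $L\le1+\eps\ell$.
Since $N\le1/(2\eps\ell^4)$, we have
$$\eps\ell/\gamma=2n(n+1)N\eps\ell\le1/\ell\le1/n .$$
Hence $L-\delta\le\gamma(1+1/n)$. As $\|\pi(a)\|\ge1/M$, Lemma \ref{test}(1) gives
$$LM\ge\alpha+\frac{\beta^2}{L-\delta}
\ge1-\eps+\Big(1-\frac2n\Big)\big(1-e^{-(n+1)\eps}\big).$$
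The last factor is at least $(n+1)\eps-\frac12\eps^2\ell^2\ge n\eps$. Consequently
$$LM\ge1+(n-3)\eps\ge1+\eps(\ell-4\log_2\ell-5).$$
\end{example}

\begin{example}[The lower estimate for large $K$]
Let $K\ge2$ and $R=(K^2-\frac14)^{1/2}$. Put
$$P=\diag(R^{-1},1,R),\qquad\eta=(1,0,R/2),\qquad\xi=(R/2,0,1)^t,$$
and give $\U^1$ the matrix norms
$$\|x\|=\max\{\|UxV\|:U\in\{\eta,P\},\ V\in\{\xi,P^{-1}\}\}.$$
The product is completely contractive, since $UxyV=(UxP^{-1})(PyV)$. We have $\eta\xi=R$ and
$\|\eta P^{-1}\|=\|P\xi\|=K$, so $\|1\|=K$.

As a $6\times6$ matrix $Z_0$ has rank one. Writing $e_1,e_2,e_3$ for the standard basis of $\Co^3$, we find
$$\|UZ_0V\|^2=\big(\|Ue_1\|^2+\|Ue_2\|^2\big)\big(\|e_3^tV\|^2+\|e_2^tV\|^2\big).$$
Each factor is $1$ or $1+R^{-2}$. Thus $\|Z_0\|=1+R^{-2}$. With $\lambda=\|\pi(a)\|>0$,
Lemma \ref{test}(2) gives
$$(1+R^{-2})L\ge1+\lambda .$$

The contraction $\pi(a)/\lambda$ has square zero. Von Neumann's inequality for the function
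$(s+z)/(1+sz)$ shows that $x=s1+(1-s^2)\lambda^{-1}a$ satisfies $\|\pi(x)\|\le1$, for
$0\le s\le1$. Hence
$$M\ge\|x\|\ge\eta x\xi=Rs+(1-s^2)/\lambda .$$
If $\lambda\ge2/R$, take $s=1$ to get $(1+\lambda)M\ge R+2$. Otherwise take $s=R\lambda/2$. Then
\begin{align*}
(1+\lambda)M&\ge\frac R2\Big(s+\frac1s\Big)+s^2+1\\
&\ge R+\frac R2(1-s)^2+2s\ \ge\ R+2-\frac2R .
\end{align*}
In either case
$$LM\ge\frac{R+2-2/R}{1+R^{-2}}=K+2-O(1/K).$$
\end{example}

This completes the proof of Theorem \ref{stable}.

\medskip

{\bf Remarks.} 1) Theorems \ref{main} and \ref{non} are exact for all values of their
parameters, whereas Theorem \ref{stable} is sharp only asymptotically. We do not know whether a
term of order $\eps\log\log(1/\eps)$ really occurs in $\Delta(1+\eps)$.

2) If $Y$ is an operator system whose identity acts as the identity on $X$, the oplication theorem also places
$\theta(Y)$ among the adjointable multipliers. For $K=1$ this follows from Theorem \ref{main} as
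in \cite{Bsh}. We make no such assertion for $K>1$.

\end{document}
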